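# A short proof of flocking in the Cucker–Smale model with finite propagation speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haskovec proved that the Cucker–Smale model with finite speed $c$ of information propagation flocks once $c$ exceeds a calculable threshold. We give a one-page proof. The delay is treated as a forcing term, whose time integral is $O(1/c)$ by Fubini's theorem. This replaces the exponential bootstrap and the nonlinear algebraic system of the original argument. The same proof covers arbitrary continuous initial histories, needs only the classical integral condition of Ha and Liu, and gives a closed formula for the threshold.

## 1. The model and the results

Let $N\ge2$, $d\ge1$ and $c>s>0$, and let $\psi:[0,\infty)\to[0,1]$ be continuous. Agent $i$ has position $x_i(t)\in\mathbb R^d$ and continuous velocity $v_i=\dot x_i$ for $t\in\mathbb R$. The *history* on $t\le0$ is prescribed and satisfies $|v_i|\le s$. A *solution* has $v_i\in C^1[0,\infty)$ and satisfies, for $t\ge0$,

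$$
\dot v_i(t)=\sum_{j\ne i}a_{ij}(t)\bigl(v_j(t-\tau_{ij})-v_i(t)\bigr),
\qquad a_{ij}=\frac{\psi(c\tau_{ij})}{N-1}, \tag{1}
$$

where the delay $\tau_{ij}=\tau_{ij}(t)\ge0$ is the travel time of the signal:

$$
c\,\tau_{ij}=|x_i(t)-x_j(t-\tau_{ij})|. \tag{2}
$$

This is the model of [1]. Write

$$
X(t)=\max_{i,j}|x_i(t)-x_j(t)|,\qquad V(t)=\max_{i,j}|v_i(t)-v_j(t)|,
$$

and $X_0=X(0)$, $V_0=V(0)$. The solution *flocks* if $\sup_{t\ge0}X(t)<\infty$ and $V(t)\to0$. Finally, put

$$
\Psi(r)=\min_{[0,r]}\psi .
$$

This function is continuous and nonincreasing, and it equals $\psi$ when $\psi$ is nonincreasing.

### Known results

The flocking theorem of [1] is the following.

**Theorem H** (Haskovec [1, Theorem 2]). *Let $\psi$ be Lipschitz and let the velocity histories be constant. Suppose that*

$$
\Psi(X_0+V_0/\eta)>\eta\quad\text{for some }\eta>0. \tag{H}
$$

*Then there is $c^*>s$, calculable for the given $\psi$ from $X_0,V_0,s,\eta$, such that the solution flocks whenever $c\ge c^*$.*

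In [1], condition (H) is printed with $\psi$. The proof there assumes that $\psi$ is nonincreasing and otherwise replaces it by $\Psi$. This replacement must also be made in the hypothesis: Section 3.2 shows that the statement is false without it.

The original proof propagates two exponential bounds simultaneously, one on $V$ and one on the error caused by the delay. The bounds close if a nonlinear algebraic system for $c$ and two auxiliary constants has a solution [1, Lemma 7]. A separate argument solves that system for constant histories [1, Lemma 8]. For nonconstant histories, its solvability is left to numerical methods [1, Remark 1].

To my knowledge, this is the only complete proof of Theorem H in the literature. The closest other results are these.

- Haskovec and Rodriguez Cartabia [2] prove flocking for every $c>s$ when $\psi$ is nonincreasing and $\int^\infty\psi=\infty$, in special configurations. These are two agents whose velocity histories lie on one affine line, and agents in dimension one of which a fixed one is eventually leftmost. They remark that their convex-hull contraction lemma could be used in a bootstrap for large $c$, but do not carry this out.
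- Rodriguez Cartabia [3] and Continelli [4] prove flocking for a prescribed bounded delay common to all pairs. Their theorems do not cover (2), where bounding the delays is part of the problem.

### What is new

**Theorem 1.** *Let $\psi:[0,\infty)\to[0,1]$ be continuous, and let the velocity histories be continuous and bounded by $s$. Suppose that*

$$
V_0<\int_{X_0}^\infty\Psi(r)\,dr. \tag{3}
$$

*Choose $R>X_0$ such that $\delta:=\int_{X_0}^R\Psi(r)\,dr-V_0>0$. If*

$$
c\ \ge\ c^*:=\frac{8R(R+s)}{\delta}, \tag{4}
$$

*then every solution flocks, with $X(t)<R$ for all $t\ge0$.*

**Theorem 1 contains Theorem H.** Assume (H). By continuity there is $R>X_0+V_0/\eta$ with $\Psi(R)>\eta$, and then $\delta\ge(R-X_0)\Psi(R)-V_0>0$. Moreover $c^*>s$, because $\delta\le R$. If $V_0>0$, one can simply take $R=X_0+V_0/\eta$, which gives

$$
c^*\le\frac{8\eta R(R+s)}{V_0\,(\Psi(R)-\eta)} .
$$

Theorem 1 also settles the case of nonconstant histories, with a threshold that depends neither on their regularity nor on $N$. Condition (3) is the Ha–Liu condition for the model without delay [5], and it is strictly weaker than (H). For example, for $\psi(r)=(1+r^2)^{-1/2}$ it holds for all data, whereas (H) fails whenever $V_0\ge1$.

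The simplification comes from estimating $\int V$ instead of $V(t)$. A bound on $\int V$ controls the positions and hence the delays, and it is enough for flocking. After integration in time, the delay error satisfies a single linear inequality between numbers. No decay rate has to be guessed and no auxiliary constants have to be found, so Lemmas 7 and 8 of [1] are replaced by a few lines.

**Credit.** The pointwise estimates below are versions of [1, Lemmas 2 and 4–6], and all are proved here. The diameter estimate for nonsymmetric weights is standard; see Motsch and Tadmor [6]. The change of variables in Step 5 is the idea of Ha and Liu [5]. Bounding a delay error by an integral of the acceleration also underlies the Lyapunov–Krasovskii functionals used for prescribed delays in [7, 8]. No such functional is needed here.

Section 2 is the complete proof of Theorem 1 and uses nothing from the later sections. Section 3 adds an exponential rate and shows that (3) is sharp. The appendix proves existence and uniqueness for a class of data that includes those of Theorem H. I do not treat the mean-field results of [1], or the open problem from [2] of flocking for every $c>s$. The constant in (4) is not optimized.

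## 2. Proof of Theorem 1

Put $h=R/c$. By (4) and $\Psi\le1$,

$$
8h(R+s)\le\delta\le R-X_0. \tag{5}
$$

In particular, $h\le1/8$ and $X_0+sh<R$.

**Step 1: speeds stay at most $s$.** Since $\sum_{j\ne i}a_{ij}\le1$, the vector $w_i=v_i+\dot v_i$ is a convex combination of present and past velocities. Also,

$$
v_i(t)=e^{-t}v_i(0)+\int_0^te^{\theta-t}w_i(\theta)\,d\theta. \tag{6}
$$

Suppose that the largest speed $S$ up to some finite time exceeds $s$. It is attained at some $t>0$, where (6) gives the contradiction $S\le e^{-t}s+(1-e^{-t})S<S$. Hence $|v_i|\le s$. It follows that $|\dot v_i|\le2s$, so $V$ is Lipschitz on $[0,\infty)$.

**Step 2: delays.** Define the nondecreasing function

$$
\ell(t)=X_0+sh+\int_0^tV .
$$

Then $X\le\ell-sh$ and $\ell(0)<R$. Fix any $T\ge0$ with $\ell(T)\le R$. We shall show that $\ell(T)<R$.

On $[0,T]$, equation (2) gives

$$
c\tau_{ij}\le X+s\tau_{ij}\le\ell+s(\tau_{ij}-h).
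$$

Since $\ell\le R=ch$ and $c>s$, this forces $\tau_{ij}\le h$, and then $c\tau_{ij}\le\ell$. Thus

$$
\tau_{ij}\le h,\qquad a_{ij}\ge\frac{\Psi(\ell)}{N-1}\qquad\text{on }[0,T]. \tag{7}
$$

**Step 3: the delay as a forcing term.** Let

$$
A(t)=\max_i|\dot v_i(t)|,\qquad E(t)=\max_j\max_{0\le\theta\le h}|v_j(t-\theta)-v_j(t)|.
$$

By (7), on $[0,T]$ equation (1) reads $\dot v_i=\sum_{j\ne i}a_{ij}(v_j-v_i)+f_i$ with $|f_i|\le E$. Consequently,

$$
A\le V+E,\qquad \dot V\le-\Psi(\ell)V+2E\qquad\text{a.e. on }[0,T]. \tag{8}
$$

The first inequality is immediate. For the second, let $V$ be differentiable at $t\in(0,T)$. Choose $i,k$ and a unit vector $n$ with $V(t)=n\cdot(v_i-v_k)(t)$. The function $n\cdot(v_i-v_k)$ touches $V$ from below at $t$, so the two have the same derivative there. At that time $n\cdot v_k\le n\cdot v_j\le n\cdot v_i$ for all $j$, so (7) gives

$$
\dot V\le\frac{\Psi(\ell)}{N-1}\sum_{j=1}^N\bigl[n\cdot(v_j-v_i)+n\cdot(v_k-v_j)\bigr]+2E
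=-\frac{N}{N-1}\Psi(\ell)V+2E .
$$

**Step 4: the total forcing is $O(h)$.** We have

$$
E(t)\le2s\quad(0\le t<h),\qquad E(t)\le\int_{t-h}^tA\quad(t\ge h). \tag{9}
$$

Each instant belongs to the window $[t-h,t]$ for a set of times $t$ of length $h$. Therefore Fubini's theorem, (8) and $\int_0^TV\le R$ give

$$
\int_0^TE\ \le\ 2sh+h\int_0^TA\ \le\ h(2s+R)+h\int_0^TE .
$$

Since $h\le1/8$, it follows that

$$
2\int_0^TE\le3h(2s+R). \tag{10}
$$

**Step 5: conclusion.** Integrate the second inequality in (8), using $\dot\ell=V$, $V(T)\ge0$ and (10):

$$
\int_{\ell(0)}^{\ell(T)}\Psi=\int_0^T\Psi(\ell)V\le V_0+3h(2s+R).
$$

Since $\int_{X_0}^{\ell(0)}\Psi\le sh$ and $\int_{X_0}^R\Psi=V_0+\delta$, we obtain

$$
\int_{\ell(T)}^R\Psi\ \ge\ \delta-h(7s+3R)\ >\ 0, \tag{11}
$$

where the last inequality follows from (5). Hence $\ell(T)<R$.

The continuous function $\ell$ thus starts below $R$ and never equals $R$. So $X\le\ell<R$ on $[0,\infty)$, and $\int_0^\infty V\le R$. A nonnegative integrable Lipschitz function tends to zero, so $V(t)\to0$. ∎

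## 3. Two complements

### 3.1. Exponential decay

Theorem H states no rate, but its original proof gives the rate $\eta$. Inserting a weight in Step 4 recovers it.

**Proposition 2.** *Under the hypotheses of Theorem 1, with $h=R/c$,*

$$
V(t)\le(V_0+6sh)\,e^{-\lambda t}\quad(t\ge0),\qquad
\lambda=\max\Bigl\{\frac{\delta}{8R},\ \Psi(R)-3h\Bigr\}.
$$

Under (H) we chose $R$ with $\Psi(R)>\eta$. Thus $\lambda\ge\eta$ as soon as $c$ also satisfies $c\ge3R/(\Psi(R)-\eta)$.

*Proof.* Estimates (7)–(11) now hold for every $T$. By (11) and (5),

$$
R\,\Psi(\ell)\ge\delta-h(7s+3R)\ge\frac\delta8+3hR .
$$

Also $\Psi(\ell)\ge\Psi(R)$. Hence $\Psi(\ell)\ge\lambda+3h$ at all times, and in particular $\lambda\le1$.

Write $\|f\|=\int_0^Te^{\lambda t}f(t)\,dt$, and put

$$
q=\int_0^he^{\lambda\theta}d\theta\le he^{1/8}\le\tfrac87h\le\tfrac17 .
$$

By (9), Fubini's theorem and (8),

$$
\|E\|\le q\,(2s+\|A\|)\le q\,(2s+\|V\|+\|E\|).
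$$

Therefore $2\|E\|\le3h(2s+\|V\|)$. By (8) we also have $(e^{\lambda t}V)'\le e^{\lambda t}(2E-3hV)$ almost everywhere. Integrating gives

$$
e^{\lambda T}V(T)\le V_0+2\|E\|-3h\|V\|\le V_0+6sh. \qquad ∎
$$

### 3.2. Sharpness

**Proposition 3.** *Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, not necessarily monotone. Let $X_0\ge0$ and $V_0>\int_{X_0}^\infty\psi$. For all large $N$ there are data with constant velocity histories, initial diameters $X_0,V_0$ and speed bound $s=V_0$, whose solution does not flock for any $c>s$.*

*Proof.* Put $I=\int_{X_0}^\infty\psi$ and $J=\int_0^\infty\psi<\infty$. For large $N$ we can choose $b$ with

$$
\frac{2J}{N-1}<b<V_0-I .
$$

Work on a line. Agent 1 has $x_1(0)=X_0$ and velocity history $V_0$. All other agents are at rest at the origin for $t\le0$. By uniqueness (see the appendix), they share one trajectory $x_2$.

Let $T\in(0,\infty]$ be maximal such that $v_2<b<v_1$ on $(-\infty,T)$. On $(0,T)$ we have $x_1>x_2$, and all speeds are less than $c$. Hence, with $\rho=c\tau_{12}$ and $\sigma=c\tau_{21}$, equation (2) becomes

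$$
\rho=x_1(t)-x_2(t-\rho/c),\qquad \sigma=x_1(t-\sigma/c)-x_2(t).
$$

Write $\tilde v_2=v_2(t-\rho/c)$ and $\tilde v_1=v_1(t-\sigma/c)$. The implicit function theorem gives

$$
(1-\tilde v_2/c)\,\dot\rho=v_1-\tilde v_2>0,\qquad
(1+\tilde v_1/c)\,\dot\sigma=\tilde v_1-v_2>0 .
$$

By (1), $\dot v_2\ge0$, so $\tilde v_2\ge0$. Substituting the last display into (1) yields

$$
-\dot v_1\le\psi(\rho)\dot\rho,\qquad \dot v_2\le\frac{2}{N-1}\psi(\sigma)\dot\sigma .
$$

Since $\rho(0)=X_0$, integration gives

$$
v_1\ge V_0-I>b>\frac{2J}{N-1}\ge v_2\qquad\text{on }[0,T).
$$

By continuity $T=\infty$, and $V$ stays bounded away from zero. ∎

For nonincreasing $\psi$, condition (3) is therefore optimal among conditions involving only $X_0$, $V_0$ and $\psi$, except possibly for the case of equality.

Proposition 3 also shows why (H) must be stated with $\Psi$. Take $\psi(r)=e^{-4|r-3|}$, $X_0=V_0=1$ and $\eta=1/2$. Then $\psi(X_0+V_0/\eta)=1>\eta$. However, $\int_0^\infty\psi<1/2<V_0$, so the data of Proposition 3 do not flock for any $c>1$.

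## Appendix. Existence and uniqueness

*If $\psi$ and the velocity histories are Lipschitz and $c>s$, then (1)–(2) has a unique global solution.*

*Proof.* Fix $T>0$ and a Lipschitz constant $L\ge2s$ for the histories. Let $\mathcal K$ be the set of extensions $v$ of the histories to $(-\infty,T]$ for which each $v_i$ is $L$-Lipschitz and bounded by $s$. This set is nonempty and complete in the uniform metric.

For $v\in\mathcal K$, define the positions by integration. The map $\tau\mapsto|x_i(t)-x_j(t-\tau)|/c$ is a contraction of $[0,\infty)$ with constant $s/c$. So (2) has a unique solution $\tau_{ij}(t)$, which is continuous in $t$.

Let $w_i$ be $v_i$ plus the right side of (1). It is a convex combination of velocities, so $|w_i|\le s$. Define $(\Phi v)_i$ by the history for $t\le0$ and by the right side of (6) on $[0,T]$. Then $|(\Phi v)_i|\le s$, and on $[0,T]$ its derivative $w_i-(\Phi v)_i$ is bounded by $2s$. Thus $\Phi$ maps $\mathcal K$ into itself. By Step 1, which does not use (3) or (4), the solutions on $[0,T]$ are exactly the fixed points of $\Phi$.

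For $v,\bar v\in\mathcal K$, put $m(t)=\max_i\sup_{\theta\le t}|v_i(\theta)-\bar v_i(\theta)|$. Up to time $t$ the corresponding positions differ by at most $Tm(t)$, so (2) gives

$$
(c-s)\,|\tau_{ij}(t)-\bar\tau_{ij}(t)|\le2Tm(t).
$$

Since $\psi$ and the velocities are bounded and Lipschitz, $|w_i(t)-\bar w_i(t)|\le Cm(t)$ with $C$ independent of $v,\bar v$ and $t$. Hence

$$
|(\Phi v)_i(t)-(\Phi\bar v)_i(t)|\le C\int_0^tm .
$$

By induction, $\Phi^k$ has Lipschitz constant at most $(CT)^k/k!$, which is less than 1 for large $k$. So $\Phi$ has a unique fixed point. As $T$ is arbitrary, the solution is global. ∎
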